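\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[theorem]{Example}

\newcommand{\wCat}{\omega\text{-}\mathbf{Cat}}
\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\Plex}{\mathbf{Plex}}
\newcommand{\Lax}{\mathbf{Lax}}
\newcommand{\Psd}{\mathbf{Psd}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\PrL}{\mathrm{Pr}^L}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
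\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator*{\colim}{colim}

\title{Gray tensor products and functor categories for globular weak $\omega$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the weak $\omega$-category of weak functors and higher transformations between two weak $\omega$-categories in the sense of Batanin and Leinster. Its objects are Garner's homomorphisms, and it comes in a lax and a pseudo version. The lax version is the internal hom of a closed skew monoidal structure, so weak $\omega$-categories are enriched over themselves.

The skew structure is obtained from a Gray tensor product of weak computads. This product is monoidal and biclosed in the ordinary sense, and its generators are pairs of generators. It lifts both the Gray tensor product of strict $\omega$-categories and that of $(\infty,\omega)$-categories.
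\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the theory of strict $\omega$-categories rests on their Gray tensor product \cite{Steiner04,AM}. Three of its properties account for this.
\begin{enumerate}
\item \emph{(Functor categories.)} Its internal hom organises functors, lax transformations and all higher transformations into an $\omega$-category.
\item \emph{(Explicit generators.)} A tensor product of free $\omega$-categories is free on pairs of generators. Hence a $k$-dimensional transformation has one $(k+j)$-cell component for each $j$-dimensional generator of its domain.
\item \emph{(Self-enrichment.)} It is associative, so the functor categories can themselves be composed.
\end{enumerate}

For the weak $\omega$-categories of Batanin \cite{Batanin} and Leinster \cite{Leinster}, it has been a long-standing problem to construct anything comparable. Garner \cite{Garner} defined weak functors, called \emph{homomorphisms}, and showed that they form a category. What has been missing is an $\omega$-category having them as objects. For this one needs transformations of every dimension, together with all of their composites and coherence cells.

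A similar difficulty arises for Gray-categories, which admit no suitable monoidal biclosed structure \cite{BG}. Bourke and Lobbia \cite{BL23,BL26} overcome it by treating the two variables of the tensor product differently. Their bimorphisms are strict in the first variable and weak in the second, with the weakness governed by a comonad whose coalgebras are suitably free objects. The outcome is only a \emph{skew} monoidal category, but it is closed, and that suffices for self-enrichment. We use this idea to solve the problem for weak $\omega$-categories.

\begin{theorem*}
Let $\wCat$ be the category of Batanin--Leinster weak $\omega$-categories and strict functors.
\begin{enumerate}
\item Computads for weak $\omega$-categories form a biclosed monoidal category, in which the generators of $K\otimes K'$ are the pairs of generators of $K$ and $K'$.
\item This monoidal category acts on $\wCat$, preserving colimits in each variable. Strictification carries the action to the Gray tensor product.
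\item The category $\wCat$ has a closed left skew monoidal structure. The objects of its internal hom $\Lax(A,B)$ are Garner's homomorphisms, and the higher cells are lax transformations. Those with weakly invertible naturality cells form a sub-$\omega$-category $\Psd(A,B)$.
\end{enumerate}
\end{theorem*}

Computads play the part of the coalgebras, and the main work lies in (1) and (2). Computads are presheaves on a category of shapes called \emph{plexes}, so we have to say how to tensor with a plex. There are three obstacles.
\begin{itemize}
\item Tensoring with a single plex requires infinitely many coherence cells. We obtain them by lifting cells from the Gray tensor product of $(\infty,\omega)$-categories.
\item We need a product of plexes to be a plex again. We show that this can be tested on the associated $(\infty,\omega)$-category.
\item Arbitrary choices of coherence cells have no reason to be associative. We make choices only for \emph{prime} plexes, and do so in a way that makes factorisation into primes unique. Associativity then comes from composition of functors.
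\end{itemize}
The resulting structure depends on these choices. As in \cite{BL26}, the totality of weak $\omega$-categories is described as an enriched category; we do not equip it with the structure of an algebra for Leinster's operad.

The paper is organised as follows. Section~\ref{sec:prelim} fixes notation and lists the results that we quote. Section~\ref{sec:lift} proves the lifting property, and Section~\ref{sec:plex} gives the test for plexes. The tensor product of computads is constructed in Section~\ref{sec:tensor}, where parts (1) and (2) appear as Theorem~\ref{thm:comp}. In Section~\ref{sec:skew} we deduce part (3).

\subsection{Related work}
The closest earlier results are the closed skew structures on bicategories \cite{Bourke17} and on Gray-categories \cite{BL23,BL26}, the latter building on Gohla's mapping spaces \cite{Gohla}. Miranda \cite{Miranda} obtains a monoidal left closed structure by restricting to Gray-categories with free underlying category.

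In unbounded dimension, Kachour \cite{Kachour} proposed operads of higher transformations, whose assembly into a higher category depends on a contractibility conjecture. Lanari \cite{Lanari} and Taylor \cite{Taylor} study cylinders for Grothendieck $\infty$-groupoids. Benjamin, Markakis, Offord, Sarti and Vicary \cite{BMOSV} construct cylinders, and certain composites of them, in weak $\omega$-categories. The homotopy hypothesis for Grothendieck $\infty$-groupoids was recently established in \cite{OpenAI}; we do not use it. For $(\infty,\omega)$-categories the Gray tensor product is available as a monoidal $\infty$-category \cite{CampionGray}, and this is one of our inputs.

Several of our techniques have precedents. Section~\ref{sec:lift} uses a space-valued form of Bourke's iterated algebraic injectives \cite{Bourke20}, and the passage to operads of homs from \cite{BCW}. Topological algebras for contractible operads were compared with cellular spaces by Berger \cite{Berger}. Section~\ref{sec:plex} uses Batanin's higher spans \cite{Batanin} and a weak form of the discrete Conduch\'e functors of \cite{Guetta}.

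\section{Preliminaries on weak $\omega$-categories and computads}\label{sec:prelim}

Here we collect the definitions and known results on which the paper depends. General facts about $\infty$-categories are taken from \cite{HTT,HA}. We write $\cS$ for spaces, and $\PrL$ for presentable $\infty$-categories and colimit-preserving functors.

\subsection{Weak $\omega$-categories}
Let $D_n$ be the representable globular set of dimension $n$, and $\partial D_n$ its boundary. A \emph{sphere} in $X$ is a map $\partial D_n\to X$, and a \emph{filler} is an extension of it to $D_n$. A \emph{trivial fibration} is a map with the right lifting property against $\partial D_n\to D_n$ for all $n\geq0$. The letter $\theta$ always denotes a pasting scheme, that is, a globular sum of discs.

Let $T$ be the monad for strict $\omega$-categories. Let $L$ be the monad of Leinster's initial operad with contraction. There is a monad map $L\to T$ whose components are trivial fibrations. We write $\wCat$ for the category of $L$-algebras, and $\st$ for the left adjoint from $\wCat$ to strict $\omega$-categories.

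We use the following presentation of $L$; see \cite{Leinster,DFMRV}. An \emph{operation} $c$ of dimension $n\geq1$ consists of
\begin{itemize}
\item a pasting scheme $\theta$ of dimension at most $n$, its \emph{arity};
\item a sphere $\partial c\colon\partial D_n\to L\theta$ whose image in $T\theta$ bounds the total composite of $\theta$, regarded as an $n$-cell.
\end{itemize}
An $L$-algebra is a globular set $X$ with, for each $c$ and each $\xi\colon\theta\to X$, a filler $c[\xi]$ of the sphere obtained by evaluating $\partial c$ at $\xi$. That evaluation involves only operations of dimension less than $n$. There are no further equations.

We keep the names $D_n$, $\partial D_n$ and $\theta$ for the free objects on these globular sets in each of the categories below. Thus an operation gives a map $c\colon D_n\to\theta$ in $\wCat$.

\subsection{Computads and plexes}\label{sec:comp}
We identify a computad \cite{BataninComp} with the algebra of terms that it generates. By the inductive description in \cite{DFMRV}, an algebra $K$ is then a computad exactly when
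\begin{itemize}
\item the function $(c,\xi)\mapsto c[\xi]$ is injective, and
\item the cells can be given finite \emph{heights} so that $c[\xi]$ is higher than every cell of $\xi$.
\end{itemize}
The \emph{generators} are the cells not of the form $c[\xi]$. A \emph{computad map} is a strict functor which sends generators to generators, and these form the category $\Comp$.

It is proved in \cite{DFMRV} that $\Comp$ is the category of presheaves on a countable, skeletal, full subcategory $\Plex$. Each plex $P$ is a finite computad, meaning that it has finitely many generators. It has a \emph{top} generator $p$, and its other generators have smaller dimension and span a subcomputad $\partial P$. Every generator of a computad $K$ is the image of $p$ under a unique computad map $P\to K$ from a unique plex, its \emph{shape}. By a \emph{face} of $P$ we mean a computad map from a plex to $P$.

The inclusion $F\colon\Comp\to\wCat$ has a right adjoint $U$. The comonad $Q=FU$ is Garner's cofibrant replacement, and a \emph{homomorphism} $A\rightsquigarrow B$ is a strict functor $QA\to B$ \cite{Garner,DFMRV}. Equivalently, it is a computad map $UA\to UB$.

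\subsection{$(\infty,\omega)$-categories}
Let $\Theta$ be the category of free strict $\omega$-categories on pasting schemes. Let $\cC$ be the $\infty$-category of presheaves of spaces on $\Theta$ satisfying Rezk's Segal and completeness conditions \cite{Rezk} in all dimensions. It is generated under colimits by the discs. The $(\infty,d)$-categories are closed under colimits in it. We need four further facts.

\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item\label{C1} The $0$-truncated objects of $\cC$ are the \emph{gaunt} strict $\omega$-categories, those whose strictly invertible cells are identities. For a globular set $G$, the colimit in $\cC$ of the discs of $G$ is $TG$. This is the formula for free Segal objects in \cite{CH}.

\item\label{C2} Let $\cC_n\subseteq\cC$ consist of the $(n,n)$-categories. Then $\cC_0$ is the category of sets, and $\cC_n$ is the $\infty$-category of complete $\cC_{n-1}$-enriched $\infty$-categories \cite{GH,Haugseng}. The reflection $\tau_0$ takes connected components, and the reflection $\tau_n$ applies $\tau_{n-1}$ to homs and then completes. The same recursion defines $\tau_nY$ for every strict $\omega$-category $Y$. Completion is essentially surjective and does not change homs. The colimit of a simplicial diagram with a constant set of objects is computed hom by hom, followed by completion.

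\item\label{C3} There is a monoidal structure $\otimes$ on $\cC$ which preserves colimits in each variable and extends the Gray tensor product of strong Steiner $\omega$-categories \cite{CampionGray}. These include the $\theta$ and the $\partial D_n$, and each is built in $\cC$ by attaching its generating cells \cite{CampionPasting}. In particular
\[
\partial D_k\otimes D_j\sqcup_{\partial D_k\otimes\partial D_j}D_k\otimes\partial D_j\longrightarrow D_k\otimes D_j
\]
attaches a single cell $D_{k+j}\to D_k\otimes D_j$, the \emph{top cell}.

\item\label{C4} The strict $\omega$-category $\theta\otimes\theta'$ is free, and its cells can be identified with certain downward closed sets of generators, called \emph{molecules} \cite{Steiner93,Had}. A molecule is either an \emph{atom}, the closure of one generator, or a composite $a\cup b$ of smaller molecules with $a\cap b=\partial_k^+a=\partial_k^-b$. An atom $u$ satisfies
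\[
\partial_k^-u\cap\partial_k^+u=\partial_{k-1}^-u\cup\partial_{k-1}^+u\qquad(k<\dim u).
\]
The tensor product of the total composites of $\theta$ and $\theta'$ is the molecule consisting of all generators.
\end{enumerate}

\section{Lifting cells to computads}\label{sec:lift}

In this section we associate an $(\infty,\omega)$-category $SK$ to a computad $K$. We then show that, for finite $K$, every cell of $SK$ comes from $K$. All the coherence cells needed later will be produced in this way.

\subsection{Algebras in spaces}
Let $\cA_0$ be the $\infty$-category of globular spaces, and write $Y(G)=\Map(G,Y)$. We define $\cA_n$ by induction on $n$. Lemma~\ref{lem:free}, applied at stage $n-1$, shows that the free object of $\cA_{n-1}$ on $\theta$ is the set-valued algebra of terms. Hence each operation $c$ of dimension $n$ determines a natural map $Y(\theta)\to Y(\partial D_n)$.

An object of $\cA_n$ is an object $Y$ of $\cA_{n-1}$ with a lift $c_Y\colon Y(\theta)\to Y(D_n)$ of this map for each such $c$. Formally,
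\begin{equation}\label{eq:pb}
\cA_n=\cA_{n-1}\times_{\prod_c\Fun(\Lambda^2_2,\cS)}\prod_c\Fun(\Delta^2,\cS).
\end{equation}
Put $\cA=\cA_\infty=\lim_n\cA_n$. Its $0$-truncated objects form the category $\wCat$.

These are limits of presentable $\infty$-categories along right adjoints, so they are colimits in $\PrL$. This gives $\cA$ a universal property.
\begin{enumerate}[label=(U),leftmargin=*]
\item\label{U} A colimit-preserving functor $\Phi$ out of $\cA$ is specified in two stages. First one gives, for $k=0,1,\dots$, an object $\Phi(D_k)$ with a map from $\Phi(\partial D_k)$. Then one gives, for each operation $c$ in order of dimension, an extension $\Phi(c)\colon\Phi(D_n)\to\Phi(\theta)$ of $\Phi(\partial c)$.
\end{enumerate}

Computads for the operations of dimension at most $N$ are defined as in Section~\ref{sec:comp}.

\begin{lemma}\label{lem:free}
Let $N\leq\infty$, let $K$ be a computad for the operations of dimension at most $N$, and let $Y\in\cA_N$. Then $\Map(K,Y)$ is the limit of a tower whose $n$-th map is a base change of the product, over the $n$-dimensional generators, of $Y(D_n)\to Y(\partial D_n)$.
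\end{lemma}
\begin{proof}
We ignore operations of dimension above $N$, and write $\Map_n$ for mapping spaces in $\cA_n$. Let $X$ be discrete. By \eqref{eq:pb}, the fibre of $\Map_n(X,Y)\to\Map_{n-1}(X,Y)$ over $f$ is a product indexed by the pairs $(c,\xi)$ with $c$ of dimension $n$. The factor at $(c,\xi)$ is the space of paths from $f(c[\xi])$ to $c_Y(f\xi)$ in the space of fillers of their common boundary.

Such pairs involve only cells of dimension at most $n$. Let $K^n$ be the globular set of these cells. It follows that $\Map(K,Y)=\lim_n\Map_n(K^n,Y)$. A point in a fibre of the $n$-th map of this tower consists of a filler $f(x)$ for every $n$-cell $x$, and a path for every pair $(c,\xi)$.

Choose these data in order of height. A cell $x$ which is not a generator equals $c[\xi]$ for exactly one pair, and $c_Y(f\xi)$ is already determined when we reach $x$. So $f(x)$ together with its path ranges over a contractible space. Only the fillers for the generators remain.
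\end{proof}

Comparing towers gives two consequences. The term algebra on a globular set is free in $\cA_N$. Moreover, adjoining generators to a computad is the same as attaching cells in $\cA$. In particular, the pushout of an inclusion of computads along a strict functor to a computad is the same in $\cA$ as in $\wCat$, and so are unions of chains of inclusions.

We now use \ref{U} to define a colimit-preserving functor
\[
S\colon\cA\to\cC,
\]
with right adjoint $R$. It sends $D_k$ to $D_k$, and hence $\theta$ to $\theta$. It sends each operation to the total composite of its arity. This cell has the required boundary: by induction, $S(\partial c)$ is obtained by evaluating $\partial c$ in the strict $\omega$-category $\theta$. The globular space underlying $RY$ is $\Map(D_\bullet,Y)$. If $Y$ is gaunt, then $RY$ is $Y$ regarded as a weak $\omega$-category.

\subsection{Homs of bar constructions}
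Call a monad $M$ on globular sets \emph{contractible} if it is equipped with a monad map $M\to T$ whose components are trivial fibrations. Call it \emph{normalised} if these components are also bijective on objects. There are two ways of making new contractible monads.
\begin{itemize}
\item Let $M^0G\subseteq MG$ be the full globular subset on the objects of $G$. Then $M^0$ is a normalised contractible submonad of $M$.
\item Suppose that $M$ is normalised. Let $\Sigma G$ have objects $0$ and $1$, with $\Sigma G(0,1)=G$ and all other homs empty. Then $M'G=(M\Sigma G)(0,1)$ is the monad of the adjunction between globular sets and bipointed $M$-algebras. It acts on the homs of every $M$-algebra. It is contractible because $(T\Sigma G)(0,1)=TG$.
\end{itemize}

For an $M$-algebra $X$, the bar construction $TM^\bullet X$ is a simplicial strict $\omega$-category. Put
\[
\sigma_n^MX=\colim_{[k]\in\Delta^{op}}\tau_nTM^kX\ \in\cC_n .
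\]
The term in degree zero gives a natural map of globular spaces $\eta\colon X\to R\sigma^M_nX$.

Each term depends only on the globular set underlying $X$. Therefore $\sigma_n^M$ takes an augmented simplicial algebra to a colimit diagram whenever the underlying augmented simplicial globular set is split. We call such a diagram a \emph{split resolution}. The basic example is $M^{\bullet+1}X\to X$.

A map $X\to Z$ of globular spaces is \emph{$n$-full} if
\[
X(D_k)\to X(\partial D_k)\times_{Z(\partial D_k)}Z(D_k)
\]
is surjective on components for all $k\leq n$. For $n\geq1$, this means that it is $0$-full and is $(n-1)$-full on homs.

\begin{prop}\label{prop:bar}
Let $M$ be a contractible monad and $n\geq0$.
\begin{enumerate}
\item The map $\eta\colon X\to R\sigma_n^MX$ is $n$-full.
\item The functor $\sigma_n^M$ inverts trivial fibrations.
\item For a strict $\omega$-category $Y$, the augmentation $\sigma_n^MY\to\tau_nY$ is an equivalence.
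\end{enumerate}
\end{prop}
\begin{proof}
We argue by induction on $n$, for all $M$ at once. The maps $G\to MG\to TG$ are bijective on connected components. So $\sigma_0^MX$ is the set of connected components of $X$, and the case $n=0$ follows. Let $n\geq1$.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{The normalised case.} The strict $\omega$-categories $Y_k=TM^kX$ all have the same objects as $X$. By \ref{C2}, the map $\eta$ is $0$-full and
\[
(\sigma_n^MX)(x,y)\simeq\colim_k\tau_{n-1}Y_k(x,y).
\]
Put $X_k=M^{k+1}X$ and $\sigma'=\sigma_{n-1}^{M'}$. We have natural maps
\[
\sigma'X(x,y)\leftarrow\colim_k\sigma'X_k(x,y)\to\colim_k\sigma'Y_k(x,y)\to\colim_k\tau_{n-1}Y_k(x,y).
\]
The first is an equivalence because $X_\bullet(x,y)\to X(x,y)$ is a split resolution. The second is one by (2) for $M'$, since each $X_k\to Y_k$ is a trivial fibration. The third is one by (3) for $M'$. Hence
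\begin{equation}\label{eq:hom}
(\sigma_n^MX)(x,y)\simeq\sigma'X(x,y).
\end{equation}
The maps $\eta$ from $X(x,y)$ into the two sides are both induced by the unit $X\to MX$, so \eqref{eq:hom} identifies them. This proves (1).

The maps in (2) and (3) are essentially surjective. Under \eqref{eq:hom}, their effect on homs is given by the corresponding maps for $\sigma'$. For (3), this uses that $X_\bullet\to X$ factors through $Y_\bullet$ when $X$ is strict. So both are equivalences.

\item \emph{The general case.} The comparison $\sigma_n^{M^0}X\to\sigma_n^MX$ commutes with $\eta$ and with the augmentations. It therefore suffices to show that it is invertible. Both sides take the split resolution $M^{\bullet+1}X\to X$ to a colimit, so we may assume that $X=MG$. An extra degeneracy then gives $\sigma_n^MX\simeq\tau_nTG$. The comparison becomes the composite
\[
\sigma_n^{M^0}MG\to\sigma_n^{M^0}TG\to\tau_nTG,
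\]
which is invertible by (i).\qedhere
\end{enumerate}
\end{proof}

\subsection{The lifting property}

\begin{prop}\label{prop:lift}
Let $K$ be a finite computad and $s$ a sphere in $K$. Every filler of $Ss$ in $SK$ is homotopic, relative to its boundary, to the image of a filler of $s$. Consequently every sphere in $SK$ is homotopic to the image of a sphere in $K$.
\end{prop}
\begin{proof}
The resolution $L^{\bullet+1}K\to K$ is a colimit diagram in $\cA$. Indeed, its images in $\cA_0$ and in the functor categories of \eqref{eq:pb} are pointwise split.

The map $L^{k+1}K\to TL^kK=R(TL^kK)$ has an adjoint $SL^{k+1}K\to TL^kK$. This is natural in $[k]$, and it is an equivalence by \ref{C1} and Lemma~\ref{lem:free}. Thus $\tau_nSK\simeq\sigma_n^LK$, compatibly with the maps from $K$. By Proposition~\ref{prop:bar}, the map $K\to R\tau_nSK$ is $n$-full for every $n$.

If the generators of $K$ have dimension at most $d$, then $SK$ is an $(\infty,d)$-category by Lemma~\ref{lem:free}. Let $s$ have domain $\partial D_k$ and take $n\geq\max(k,d)$. The fillers of $Ss$ are the objects of an iterated hom $H$ of $SK$, which is an $(\infty,n-k)$-category. The corresponding hom of $\tau_nSK$ is $\tau_{n-k}H$. For an $(\infty,m)$-category $H$, the map $H\to\tau_mH$ is bijective on equivalence classes of objects, by induction on $m$. So the first claim follows from $n$-fullness.

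For the second claim, lift the cells of the sphere one at a time.
\end{proof}

\section{Recognising plexes}\label{sec:plex}

A plex is a computad in which no two generators are identified unless the boundary of the top generator forces it. Our next task is to express this condition inside $\cC$, where its behaviour under the tensor product can be examined.

\subsection{Coverings}
\begin{defn}
A map in $\cA$ is a \emph{covering} if it is $0$-truncated and right orthogonal to every operation $c\colon D_n\to\theta$. A map in $\cC$ is a \emph{covering} if it is $0$-truncated and right orthogonal to every $Sc$. A map in $\cC$ is \emph{generic} if it is left orthogonal to all coverings.
\end{defn}

Coverings are stable under pullback and are preserved by $R$. Generic maps are closed under composition, and under colimits in the arrow category. If $g$ and $hg$ are generic, then so is $h$.

A covering of a gaunt $\omega$-category is a strict functor along which identities and decompositions of cells lift uniquely. In particular, the coverings of $\theta$ in $\cC$ are the maps $TG\to T\theta$ induced by globular sets $G$ over $\theta$.

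\begin{lemma}\label{lem:cov}
The coverings of a computad $K$ in $\cA$ are the computad maps $K'\to K$.
\end{lemma}
\begin{proof}
The domain of a covering of $K$ is discrete. Orthogonality says that each cell over $c[\xi]$ is $c[\xi']$ for a unique $\xi'$ over $\xi$. Computad maps have this property. Conversely, if it holds, then the domain inherits the two conditions of Section~\ref{sec:comp} from $K$, and its generators are the cells lying over generators.
\end{proof}

\begin{lemma}\label{lem:classifier}
There is a covering $\pi\colon\Omega_*\to\Omega$ in $\cC$ such that every computad map between finite computads is a pullback of $R\pi$.
\end{lemma}
\begin{proof}
Let $\Omega(\theta)$ be the groupoid of coverings of $\theta$ in $\cC$ with finite fibres. Pullback makes this a presheaf on $\Theta$. It satisfies the Segal condition because $\Omega(\theta)$ is also the groupoid of finite globular sets over $\theta$.

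A sphere in $\Omega$ is a finite globular set over $\partial D_n$. If $B$ is its set of sections, then its fillers are the finite sets over $B$. The $(n+1)$-cells between two fillers are the spans over $B$, and they compose by pullback. A span is invertible only when both legs are bijections. Hence $\Omega$ is complete.

Let $\Omega_*(\theta)$ be the groupoid of such coverings equipped with a section. The fibres of the projection $\pi$ are sets of sections. It follows that $\Omega_*$ is Segal, and that $\pi$ is $0$-truncated and right orthogonal to each $Sc$. An invertible cell of $\Omega_*$ lies over an identity, so by orthogonality it is an identity in a unique way. Thus $\Omega_*$ is complete, and $\pi$ is a covering.

Given $f\colon K'\to K$, we construct a classifying map one generator at a time. Suppose that $\chi\colon K_0\to R\Omega$ classifies the restriction of $f$ to a subcomputad $K_0$. Let $b$ be a further generator with boundary in $K_0$. The set of sections of the sphere $\chi(\partial b)$ is the set of lifts of $\partial b$ to $K'$. The finite set $f^{-1}(b)$ maps to this set, and so defines a filler. By Lemma~\ref{lem:free}, this filler extends $\chi$ over $b$.

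The pullback of $R\pi$ along the extension is a computad by Lemma~\ref{lem:cov}. Its generators over $b$, and their boundaries, are those of $K'$. This completes the inductive step.
\end{proof}

\begin{prop}\label{prop:plex}
Let $b\colon D_n\to K$ be a generator of a finite computad. Then $K$ is isomorphic to a plex with top generator $b$ if and only if $Sb$ is generic.
\end{prop}
\begin{proof}
Let $P$ be a plex, and let $K'\to P$ be a covering. By Lemma~\ref{lem:cov}, a cell over $p$ is a generator of shape $P$, and every section is a computad map. So the lifts of $p$ correspond bijectively to the sections. Since coverings are stable under pullback, $p$ is left orthogonal to all coverings in $\cA$. By adjunction, $Sp$ is generic.

Conversely, suppose that $Sb$ is generic. Let $f\colon P\to K$ be the computad map from the shape of $b$. By Lemma~\ref{lem:classifier}, $b$ is left orthogonal to $f$. So $f$ has a section $s$ with $s(b)=p$. The computad map $sf$ fixes $p$ and is therefore the identity.
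\end{proof}

\subsection{Tensor products of generic maps}

\begin{prop}\label{prop:generic}
The top cell $D_{k+j}\to D_k\otimes D_j$ is generic. If $g$ is generic and $Y\in\cC$, then $g\otimes Y$ and $Y\otimes g$ are generic.
\end{prop}
\begin{proof}
We first show that the molecule of all generators of $\theta\otimes\theta'$ is a generic cell. This includes the first claim.

Fix a covering of $\theta\otimes\theta'$. For a downward closed set $Z$ of generators, let $\Sec(Z)$ be the set of sections over the sub-$\omega$-category that it generates. These sub-$\omega$-categories are free, so
\[
\Sec(Z\cup Z')=\Sec(Z)\times_{\Sec(Z\cap Z')}\Sec(Z').
\]
We claim that $\Sec(u)$ is the set of lifts of the cell $u$, for every molecule $u$. We use \ref{C4} and induction on the size of $u$.

If $u$ is a composite $a\cup b$, then $\Sec(u)$ is the set of composable pairs of lifts of $a$ and $b$. By the covering property, this is the set of lifts of $u$. If $u$ is an atom, induction on $k<\dim u$ identifies $\Sec(\partial_k^-u\cup\partial_k^+u)$ with the set of lifts of the sphere $(\partial_k^-u,\partial_k^+u)$. A section over $u$ is then a lift of the boundary together with a filler over $u$, which is a lift of $u$. This proves the claim.

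Now let $c\colon D_n\to\theta$ be an operation, and consider
\[
D_{n+j}\to D_n\otimes D_j\xrightarrow{Sc\otimes D_j}\theta\otimes D_j .
\]
The first map and the composite are generic, so the second map is generic. Taking colimits, $Sc\otimes Y$ is generic for every $Y$.

The right adjoint of $-\otimes Y$ preserves $0$-truncated maps, and so it preserves coverings. Hence $-\otimes Y$ preserves generic maps. The same argument applies to $Y\otimes-$.
\end{proof}

\section{The Gray tensor product of computads}\label{sec:tensor}

We come to the main construction. Rather than defining the product of two computads directly, we describe the functor of tensoring with a given computad. We then choose these functors so that they are closed under composition.

\subsection{Multipliers}
\begin{defn}
A \emph{multiplier} on a computad $K$ is a colimit-preserving functor $\Phi\colon\cA\to\cA$ with $\Phi(D_0)=K$, together with the following data. For each $k\geq0$ and each generator $b$ of $K$, there is a cell $b_k$ of $\Phi(D_k)$ of dimension $k+\dim b$. We require that $b_0=b$, and that $\Phi(D_k)$ is the computad obtained from $\Phi(\partial D_k)$ by adjoining the generators $b_k$.

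A \emph{morphism of multipliers} is a natural transformation $f$ which is a computad map at $D_0$ and satisfies $f(b_k)=(fb)_k$.
\end{defn}

For a cell $x\colon D_k\to X$, write $x\otimes b=\Phi(x)(b_k)$. If $X$ is a computad, Lemma~\ref{lem:free} shows that $\Phi X$ is a computad, whose generators are the $x\otimes b$ with $x$ a generator. It follows that a composite $\Phi'\Phi$ of multipliers is a multiplier, with $(b\otimes b')_k=b_k\otimes b'$. Morphisms of multipliers are closed under vertical and horizontal composition.

\begin{lemma}\label{lem:glue}
Let $\cP\subseteq\Plex$ be a full subcategory closed under faces. Let $P\mapsto\Phi_P$ be a functor from $\cP$ to multipliers with $\Phi_P(D_0)=P$ naturally. If the generators of $K$ have shapes in $\cP$, then $\Phi_K=\colim_{P\to K}\Phi_P$ is a multiplier on $K$.
\end{lemma}
\begin{proof}
As a presheaf of spaces, $K$ is built by attaching a copy of $P$ along $\partial P$ for each generator of shape $P$. So $\Phi_K$ is built by attaching copies of $\Phi_P$ along $\Phi_{\partial P}$. By induction on dimension, $\Phi_{\partial P}$ is a multiplier on $\partial P$. For a computad $X$, the map $\Phi_{\partial P}X\to\Phi_PX$ therefore adjoins exactly the generators $x\otimes p$. The claim now follows from Lemma~\ref{lem:free}.
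\end{proof}

To keep track of the comparison with \ref{C3}, let $\cG$ be the $\infty$-category of triples consisting of a colimit-preserving functor $\Phi\colon\cA\to\cA$, an object $Y\in\cC$, and a natural equivalence
\[
S\Phi(-)\simeq S(-)\otimes Y .
\]
Evaluation at $D_0$ gives $Y\simeq S\Phi(D_0)$, and we denote such a triple simply by $\Phi$.

Colimits in $\cG$ are computed componentwise. Moreover $\cG$ is monoidal, with $(\Phi,Y)(\Phi',Y')=(\Phi'\Phi,Y\otimes Y')$. Formally, regard $S$ as an object of the arrow category of $\PrL$, take its monoidal $\infty$-category of endomorphisms, and pull back along $Y\mapsto-\otimes Y$.

\subsection{Adjoining a generator}
The weakness of the operations lets us record a number in a cell without changing its image under $S$. For $m\geq1$, let $t$ be the $m$-dimensional operation of arity $D_m$ for which $\partial t$ is the boundary inclusion. Write $u\cdot1$ for the binary composite of an $m$-cell $u$ with the identity on its target.

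We say that the cell $t^N(u\cdot1)$ has \emph{mark} $N$. It is parallel to $u$. Its image under $S$ is homotopic to that of $u$ relative to the boundary, as one sees in the universal case of $D_m$. Strict functors preserve marks, and a cell of a computad has at most one mark.

\begin{prop}\label{prop:extend}
Let $P$ be a plex of dimension $j\geq1$, let $N\in\mathbb N$, and let $\Phi'\in\cG$ be a multiplier on $\partial P$. Then there is a multiplier $\Phi\in\cG$ on $P$, and a map $\Phi'\to\Phi$ in $\cG$, with the following properties.
\begin{enumerate}
\item The map is a morphism of multipliers extending $\partial P\subseteq P$.
\item For $k\geq1$, the source of $p_k$ has mark $N$.
\item If $P'$ is a plex with top generator $p'$, then $\Phi(P')$ is isomorphic to a plex with top generator $p'\otimes p$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cZ$ be the $\infty$-category of objects $A\in\cA$ equipped with a map $SA\to Z$ in $\cC$. Consider the colimit-preserving functors
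\begin{align*}
q&\colon\Fun([1],\cA)\to\cZ, & (A\to B)&\mapsto(A,\ SA\to SB),\\
z&\colon\cA\to\cZ, & X&\mapsto(\Phi'X,\ S\Phi'X\simeq SX\otimes S\partial P\to SX\otimes SP).
\end{align*}
A colimit-preserving lift of $z$ along $q$ is a map $\Phi'\to\Phi$ in $\cG$ lying over $S\partial P\to SP$. We construct one using \ref{U}.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{The discs.} Suppose that the lift is defined on the discs of dimension less than $k$, and hence on $\partial D_k$. The pushout
\[
B_k=\Phi(\partial D_k)\sqcup_{\Phi'(\partial D_k)}\Phi'(D_k)
\]
is a finite computad. We must find a map $B_k\to\Phi(D_k)$ which $S$ takes to the given map $SB_k\to D_k\otimes SP$.

The given map is the pushout product of $\partial D_k\to D_k$ and $S\partial P\to SP$. The second of these attaches the cell $Sp$. By \ref{C3}, the pushout product attaches the single cell
\begin{equation}\label{eq:top}
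D_{k+j}\to D_k\otimes D_j\xrightarrow{D_k\otimes Sp}D_k\otimes SP .
\end{equation}
By Proposition~\ref{prop:lift}, its attaching sphere is homotopic to the image of a sphere in $B_k$. For $k=0$, we take the boundary of $p$. For $k\geq1$, we take any such sphere and replace its source $u$ by $t^N(u\cdot1)$. This is possible because $\dim u=k+j-1\geq1$.

Define $\Phi(D_k)$ by adjoining a generator $p_k$ along this sphere. Then $S\Phi(D_k)\simeq D_k\otimes SP$ under $SB_k$, and $Sp_k$ is the cell \eqref{eq:top}.

\item \emph{The operations.} Let $c$ have dimension $n$ and arity $\theta$, and suppose that the operations of smaller dimension have been treated. Then $\Phi(\partial c)$ and $\Phi'(c)$ together give a map $B_n\to\Phi(\theta)$. We must extend it to $\Phi(D_n)$. We must also give a homotopy, relative to $SB_n$, from the image of the extension to $Sc\otimes SP$.

Only the generator $p_n$ is missing from $B_n$. So we need a filler of a given sphere in $\Phi(\theta)$, and a homotopy relative to the boundary from its image to a given filler in $S\Phi(\theta)$. Since $\Phi(\theta)$ is a finite computad, Proposition~\ref{prop:lift} supplies both. This completes the construction and proves (1) and (2).

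\item \emph{Plexes are preserved.} Let $P'$ have dimension $k$. The functor $S$ takes the generator $p'\otimes p$ to the composite of \eqref{eq:top} with
\[
Sp'\otimes SP\colon D_k\otimes SP\to SP'\otimes SP .
\]
All three factors are generic by Propositions~\ref{prop:plex} and~\ref{prop:generic}. Another application of Proposition~\ref{prop:plex} gives (3).\qedhere
\end{enumerate}
\end{proof}

\subsection{Factorial monoidal categories}
We shall have to define a monoidal functor into the $\infty$-category $\cG$. This is straightforward if its domain is freely generated as a monoidal $\infty$-category. The next lemma shows that the free construction we need stays within ordinary categories.

\begin{defn}
A strict monoidal category is \emph{factorial} if
\begin{itemize}
\item its monoid of objects is free;
\item every morphism into a product $w_1w_2$ is uniquely the tensor product of a morphism into $w_1$ and a morphism into $w_2$;
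\item the only morphism into the unit is the identity.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:cones}
Let $\cP$ be factorial, and let $(Z_P)_{P\in V}$ be a family of presheaves of sets on it. Let $\cP'$ be the monoidal $\infty$-category obtained from $\cP$ by freely adjoining, for each $P\in V$, an object $P$ and a cocone to it from the category of elements of $Z_P$.

Then $\cP'$ is equivalent to a factorial category, whose objects are the words in $V$ and the old letters. There are no new morphisms into old objects. The morphisms into $P\in V$ are its identity and the elements of $Z_P$.
\end{lemma}
\begin{proof}
Call a monoidal functor $u$ \emph{good} if the restriction functor $u^*$ on presheaves of spaces is strong monoidal for Day convolution. In that case $u_!\dashv u^*$ is an adjunction of colimit-preserving monoidal functors. Let $W$ be the discrete monoid of objects of $\cP$. The last two conditions for factoriality say precisely that $\iota\colon W\to\cP$ is good.

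Passage to presheaves takes colimits of monoidal $\infty$-categories to colimits of algebras in $\PrL$. These colimits are also functorial in monoidal transformations, since a monoidal transformation is a monoidal functor into an arrow category. So adjunctions of the above kind are preserved by coproduct with a fixed algebra. Likewise, an adjunction under a fixed algebra is preserved by cobase change.

Write $E^+=\coprod_nE^n$ for the free monoidal category on $E$, and $\amalg$ for the coproduct of monoidal $\infty$-categories. Let $I$ be the disjoint union of the categories of elements of the $Z_P$. Let $J$ be obtained by adding a terminal object $P$ to each of these categories. The inclusion
\[
u\colon(I\sqcup V)^+\to J^+
\]
is good, because Day convolution on a free monoidal category is the external product. The unit of $u_!\dashv u^*$ is invertible on presheaves coming from $I^+$, since no morphism of $J$ leads from $V$ to $I$. So this is an adjunction under presheaves on $I^+$.

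Cobase change along $I^+\to\cP$ shows that $\cP\amalg V^+\to\cP'$ is good. Its restriction functor fixes presheaves coming from $\cP$, and sends the representable $P$ to $Z_P\sqcup P$. Taking the coproduct of $\iota$ with $V^+$ shows that $W\amalg V^+\to\cP\amalg V^+$ is good too.

The composite $W\amalg V^+\to\cP'$ is thus good, and it is essentially surjective. Its restriction functor sends an old object $w$ to $\iota^*w$, and sends $P$ to $\iota^*Z_P\sqcup P$. These presheaves and their tensor products are discrete. So $\cP'$ is an ordinary category, and its morphisms are as described.
\end{proof}

\subsection{The monoidal structure}

\begin{theorem}\label{thm:plex}
The category $\Plex$ has a monoidal structure, and a monoidal functor $P\mapsto\Phi_P$ to $\cG$ with values in multipliers and their morphisms, such that $\Phi_P(D_0)\cong P$ naturally.
\end{theorem}
\begin{proof}
Fix an injective function $N$ from plexes to natural numbers. By induction on $d$, we select certain plexes of dimensions $1,\dots,d$ as \emph{primes}, and we construct:
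\begin{itemize}
\item a factorial category $\cP_d$ whose objects are the words in these primes;
\item a monoidal functor $w\mapsto\Phi_w$ from $\cP_d$ to $\cG$, with values in multipliers and their morphisms.
\end{itemize}
Write $|w|=\Phi_w(D_0)$. We require two things. For a prime $P$, the multiplier $\Phi_P$ is obtained from Proposition~\ref{prop:extend} with mark $N(P)$. And $|{-}|$ identifies $\cP_d$ with a full subcategory of $\Plex$ which is closed under faces and contains all plexes of dimension at most $d$.

For $d=0$ we take the trivial monoidal category, since $D_0$ is the only plex of dimension zero. Suppose that stage $d$ is complete.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{The new primes.} Declare a plex $P$ of dimension $d+1$ to be prime if it is not isomorphic to $|w|$ for any $w\in\cP_d$. Its proper faces lie in $\cP_d$. So we can form their colimit $\Phi_{\partial P}$ in $\cG$, and this is a multiplier by Lemma~\ref{lem:glue}. Proposition~\ref{prop:extend} gives a map $\Phi_{\partial P}\to\Phi_P$ with mark $N(P)$.

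Let $\cP_{d+1}$ be the result of applying Lemma~\ref{lem:cones} to the presheaves $\partial P$ on $\cP_d$. By its universal property, the maps $\Phi_{\partial P}\to\Phi_P$ extend our monoidal functor to $\cP_{d+1}$. Every morphism of $\cP_{d+1}$ is a tensor product of old morphisms, identities and legs of the new cocones. So every morphism is sent to a morphism of multipliers.

By Proposition~\ref{prop:extend}(3) and induction on length, each $|w|$ is isomorphic to a plex. Its dimension is the sum of the dimensions of the letters of $w$. We denote its top generator by $p_w$.

\item \emph{Factorisation is unique.} Suppose that $h\colon|w|\to|w'|$ is an isomorphism. We show that $w=w'$ by induction on the length of $w$. If either word is empty, so is the other, by dimension. If either is a single prime, the other cannot have two or more letters, by the definition of a prime. The words are then equal.

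So let $w=vP$ and $w'=v'P'$, where $v$ and $v'$ are non-empty. Put $k=\dim|v|$, so that $k\geq1$. Then $p_w=\Phi_P(p_v)(p_k)$, and its source has mark $N(P)$. Similarly the source of $p_{w'}$ has mark $N(P')$. Since $h(p_w)=p_{w'}$, we obtain $P=P'$, and hence $\dim|v'|=k$.

Now consider the two strict functors
\[
h\circ\Phi_P(p_v),\ \ \Phi_P(p_{v'})\colon\ \Phi_P(D_k)\to|w'| .
\]
They agree on $p_k$. The cells on which they agree are closed under sources and targets. They are also closed under passing from $c[\xi]$ to the cells of $\xi$, because $|w'|$ is a computad. So the generators on which they agree span a subcomputad containing $p_k$. As $\Phi_P(D_k)$ is a plex, the two functors are equal.

Choose an object $a$ of $P$, and evaluate them at $a_k$. This gives $h(p_v\otimes a)=p_{v'}\otimes a$. The face $a\colon D_0\to P$ induces a computad map $|v|\to|w|$ sending $p_v$ to $p_v\otimes a$. So $p_v\otimes a$ has shape $|v|$, and likewise $p_{v'}\otimes a$ has shape $|v'|$. Hence $|v|\cong|v'|$, and $v=v'$ by induction.

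\item \emph{The faces are correct.} Send a morphism $v\to w$ of $\cP_{d+1}$ to the image of $p_v$ in $|w|$. This defines a function from the morphisms into $w$ to the generators of $|w|$. When $w$ is a prime it is a bijection, by Lemma~\ref{lem:cones}. Both sets are multiplicative in $w$, compatibly with the function. So it is a bijection for every $w$.

The generators of $|w|$ correspond to its faces. Together with (ii), this shows that $|{-}|$ is fully faithful and that its image is closed under faces. The image contains every plex of dimension $d+1$, by the choice of primes.
\end{enumerate}
The union of the $\cP_d$ is therefore a monoidal category equivalent to $\Plex$, and it carries the required functor.
\end{proof}

\begin{theorem}\label{thm:comp}
The category $\Comp$ has a biclosed monoidal structure $\otimes$ with unit $D_0$. It has a right action
\[
*\colon\wCat\times\Comp\to\wCat
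\]
which preserves colimits in each variable. These have the following properties.
\begin{enumerate}
\item There is a natural isomorphism $D_0*K\cong FK$, and hence $FK*K'\cong F(K\otimes K')$.
\item The generators of $K\otimes K'$ are the pairs $b\otimes b'$ of generators, with $\dim(b\otimes b')=\dim b+\dim b'$.
\item There is a natural equivalence $S(K\otimes K')\simeq SK\otimes SK'$.
\item There is a natural isomorphism $\st(A*K)\cong\st A\otimes\st K$, where the right-hand side is the strict Gray tensor product.
\end{enumerate}
\end{theorem}
\begin{proof}
Give $\Comp$ the Day convolution of the structure in Theorem~\ref{thm:plex}; this is biclosed. A colimit-preserving endofunctor of $\cA$ induces one of its $0$-truncation $\wCat$, compatibly with composition. So we have a monoidal functor from $\Plex$ to the colimit-preserving endofunctors of $\wCat$. Its extension by colimits to $\Comp$ is the action.

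Property (1) holds for plexes, and so for all $K$. If $A$ is a computad, then $\Phi_KA$ is a computad by Lemma~\ref{lem:glue}. In particular it is discrete, and so equals $A*K$. This gives (2). It also gives (3), since the colimit $\Phi_K$ can be formed in $\cG$.

Both sides of (4) preserve colimits in $A$. It therefore suffices to give an isomorphism for $A=\theta$, natural in strict functors between pasting schemes. Let $Z$ be gaunt, and let $Z^\theta$ be its image under the right adjoint of $\theta\otimes-$ on $\cC$. By \ref{C3}, $Z^\theta$ is the corresponding strict internal hom, and by \ref{C1} it is gaunt. We obtain natural bijections
\begin{align*}
\Hom(\st(\theta*K),Z)&\cong\Map(\theta\otimes SK,Z)\cong\Map(SK,Z^\theta)\\
&\cong\Hom(\st K,Z^\theta)\cong\Hom(\theta\otimes\st K,Z).
\end{align*}
The strict $\omega$-categories $\st(\theta*K)$ and $\theta\otimes\st K$ are built by attaching cells. They are thus free, and so gaunt. The Yoneda lemma completes the proof.
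\end{proof}

\section{Weak $\omega$-categories form a closed skew monoidal category}\label{sec:skew}

It remains to turn the action into a tensor product on $\wCat$. Following the pattern of \cite{BL23,BL26}, we leave the first variable strict and resolve the second. Skew structures are known to arise from adjunctions in this manner \cite{ACU,Szlachanyi}, and we include the short verification.

\subsection{The skew monoidal structure}
A left skew monoidal structure $(\boxtimes,I)$ has natural maps
\[
\alpha\colon(A\boxtimes B)\boxtimes C\to A\boxtimes(B\boxtimes C),\qquad l\colon I\boxtimes A\to A,\qquad r\colon A\to A\boxtimes I,
\]
which need not be invertible. They satisfy the pentagon axiom and the four equations
\[
(1\boxtimes l)\,\alpha\,(r\boxtimes1)=1,\qquad\alpha r=1\boxtimes r,\qquad l\alpha=l\boxtimes1,\qquad l_Ir_I=1 .
\]
The structure is \emph{closed} if each $-\boxtimes B$ has a right adjoint.

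\begin{theorem}\label{thm:skew}
The formula $A\boxtimes B=A*UB$ defines a closed left skew monoidal structure on $\wCat$, with unit $D_0$. The $k$-cells of the internal hom $\Lax(B,C)$ are the strict functors $D_k\otimes UB\to C$. In particular, its objects are the homomorphisms $B\rightsquigarrow C$.
\end{theorem}
\begin{proof}
We suppress the constraints of the action. By Theorem~\ref{thm:comp}(1), $F$ commutes with the right actions of $\Comp$. Let $\eta$ and $\varepsilon$ be the unit and counit of $F\dashv U$. The map $\varepsilon*K\colon FUB*K\to B*K$ has a transpose
\[
\gamma_{B,K}\colon UB\otimes K\to U(B*K).
\]
These maps are natural. Transposing shows that
\[
\gamma_{B,D_0}=1,\qquad\gamma_{B,K\otimes K'}=\gamma_{B*K,K'}(\gamma_{B,K}\otimes1),\qquad\gamma_{D_0,K}(\eta_{D_0}\otimes1)=\eta_K .
\]
Define
\[
\alpha=A*\gamma_{B,UC},\qquad l=\varepsilon_A,\qquad r=A*\eta_{D_0}.
\]
The three identities above, with naturality of $\gamma$ in $K$ and a triangle identity, give
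\[
U\alpha\circ\gamma\circ(\gamma\otimes1)=\gamma\circ(1\otimes\gamma),\qquad Ul\circ\gamma\circ(\eta\otimes1)=1,\qquad\gamma\circ(1\otimes\eta)=Ur .
\]
Applying $A*-$ to these yields the pentagon and the first two equations. The equation $l\alpha=l\boxtimes1$ is the definition of $\gamma$. The equation $l_Ir_I=1$ is the other triangle identity.

The functor $-*UB$ preserves colimits, and $\wCat$ is locally presentable. So it has a right adjoint $\Lax(B,-)$. The description of the cells follows from $D_k*UB\cong F(D_k\otimes UB)$. For $k=0$, this object is $QB$.
\end{proof}

\begin{eg}[\emph{Lax transformations}]
By Theorem~\ref{thm:comp}(2), a $k$-cell $\phi$ of $\Lax(A,B)$ with a given boundary consists of one $(k+j)$-cell $\phi_b$ of $B$ for each $j$-dimensional generator $b$ of $QA$. The only conditions concern the boundaries of these \emph{components}. By Theorem~\ref{thm:comp}(4), those boundaries are weak composites which strictify to the usual formulas for a lax transformation.

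For instance, a $1$-cell $\phi\colon f\to g$ has a $1$-cell $fx\to gx$ for each object $x$, and a naturality $2$-cell for each arrow. Among its $3$-cells are those expressing compatibility with the composition constraints of $f$ and $g$.
\end{eg}

\begin{eg}[\emph{Strict targets}]
Suppose that $B$ is strict. By Theorem~\ref{thm:comp}(4), $\Lax(A,B)$ is the usual strict $\omega$-category of functors $\st QA\to B$ and their lax transformations.
\end{eg}

\subsection{Self-enrichment}
Define a \emph{multihomomorphism} $A_1,\dots,A_n\rightsquigarrow B$ to be a computad map
\[
UA_1\otimes\dots\otimes UA_n\to UB .
\]
These form a multicategory, because $\Comp$ is monoidal. Its nullary maps are the objects of $B$, and its unary maps are the homomorphisms.

\begin{cor}
The multicategory of weak $\omega$-categories and multihomomorphisms is closed, with internal hom $\Lax$. Hence there are strictly associative and unital multihomomorphisms
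\[
\Lax(B,C),\ \Lax(A,B)\rightsquigarrow\Lax(A,C)
\]
extending the composition of homomorphisms.
\end{cor}
\begin{proof}
For every computad $K$, there are natural bijections
\[
\Comp(K,U\Lax(B,C))\cong\wCat(FK*UB,C)\cong\Comp(K\otimes UB,UC).
\]
Taking $K=UA_1\otimes\dots\otimes UA_n$ proves closedness. The same bijections identify $U\Lax(B,C)$ with an internal hom of $\Comp$, and the required multihomomorphisms are the composition maps for these internal homs.
\end{proof}

\subsection{Pseudo-transformations}
We finish by passing from lax to pseudo naturality. Invertibility of cells is meant in the weak, coinductive sense. We use the theorem of Fujii, Hoshino and Maehara \cite{FHM}: if $c$ has dimension $m$, and $\xi$ sends every $m$-cell of its arity to an invertible cell, then $c[\xi]$ is invertible.

\begin{defn}
Every object of $\Lax(A,B)$ is \emph{pseudo}. A higher cell $\phi$ is \emph{pseudo} if its source and target are pseudo, and $\phi_b$ is invertible for each generator $b$ of $QA$ of positive dimension.
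\end{defn}

\begin{theorem}
The pseudo cells form a sub-$\omega$-category $\Psd(A,B)$ of $\Lax(A,B)$.
\end{theorem}
\begin{proof}
Let $c$ be an operation of dimension $n$, and let $\xi\colon\theta\to\Lax(A,B)$ consist of pseudo cells. By induction on $n$, the source and target of $c[\xi]$ are pseudo.

Let $b$ be a generator of $QA$ of dimension $j\geq1$, with shape $P$. The component $c[\xi]_b$ is the image of the $(n+j)$-cell $c\otimes p$ under the strict functor
\[
\theta*P\to\theta*UA\to B
\]
determined by $b$ and $\xi$. Since $\dim\theta\leq n$, the $(n+j)$-dimensional generators of $\theta*P$ are the $x\otimes p$ with $x$ an $n$-cell of $\theta$. These are sent to the invertible cells $\xi(x)_b$. By \cite{FHM} and induction on height, every $(n+j)$-cell of $\theta*P$ is sent to an invertible cell. In particular $c[\xi]_b$ is invertible.
\end{proof}

\end{document}
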